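\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\KR}{\mathrm{KR}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ovX}{\overline{X}}
\newcommand{\ovB}{\overline{B}}
\newcommand{\eps}{\varepsilon}

\title[Kohn-Rossi cohomology via Poincar\'e series]{Kohn-Rossi cohomology of spherical CR manifolds via Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Takeuchi's vanishing theorems for the Kohn-Rossi cohomology of compact spherical CR manifolds. Poincar\'e series on the unit ball take the place of the Patterson-Sullivan measure, curvature and Weitzenb\"ock formulae. The proof also covers a larger range of critical exponents.
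\end{abstract}

\maketitle

\section{Introduction}

A Kleinian group with small critical exponent tends to have quotients with little cohomology. In conformal geometry, Nayatani~\cite{Nay97} obtained results of this kind from the curvature of a metric built out of the Patterson-Sullivan measure; see \cite{Kap09} for a related bound on the homological dimension.

The same question arises in CR geometry. Consider a torsion-free discrete subgroup $\Gamma$ of $PU(n+1,1)$ with critical exponent $\delta_\Gamma$ and non-empty domain of discontinuity $\Omega_\Gamma\subset S^{2n+1}$. Then $M_\Gamma:=\Omega_\Gamma/\Gamma$ is a spherical CR manifold, and it carries a canonical contact form~\cite{Nay99,Yue99,Wan03}. Takeuchi~\cite{Tak23} inserted Nayatani's formula for the curvature of this form into Case's Weitzenb\"ock formulae on the bigraded Rumin complex~\cite{Cas21}. He obtained the following two theorems on the Kohn-Rossi cohomology, for non-elementary $\Gamma$.

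\begin{theorem}[\cite{Tak23}]\label{thm:1}
Suppose that $M_\Gamma$ is compact and $\delta_\Gamma<n$. Then $H^{0,q}_{\KR}(M_\Gamma)$ and $H^{n+1,n-q}_{\KR}(M_\Gamma)$ vanish for all integers $q$ with
\[
\frac{(n+2)\delta_\Gamma}{2n+2-\delta_\Gamma}<q\le n-1.
\]
\end{theorem}

\begin{theorem}[\cite{Tak23}]\label{thm:2}
Suppose that $M_\Gamma$ is compact, and let $p\ge0$, $q\ge1$ and $p+q\le n-1$. Then $H^{p,q}_{\KR}(M_\Gamma)$ and $H^{n+1-p,n-q}_{\KR}(M_\Gamma)$ vanish provided that
\[
\delta_\Gamma<m_{p,q}:=
\begin{cases}
\dfrac{2(n+1)q-2p}{n-p+q+2} & (2q\le n+2),\\[2ex]
\dfrac{(2(n+1)q-2p)(n-q+1)}{(n-p+q)(n-q+1)+n} & (2q\ge n+2).
\end{cases}
\]
\end{theorem}

Our purpose is to prove both theorems without choosing a contact form or computing any curvature. The starting point is that $m_{p,q}$ is at most a weighted mean of $2q$ and $p+q-1$, and that each of these two numbers is a threshold for a simple reason. We therefore put
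\[
c_{p,q}:=\max\{2q,\ p+q-1\}
\]
and prove a stronger statement, in which $\Gamma$ may also be elementary.

\begin{theorem}\label{thm:main}
Suppose that $M_\Gamma$ is compact and $\delta_\Gamma<n+1$. Let $0\le p\le n+1$ and $1\le q\le n-1$. If $\delta_\Gamma<c_{p,q}$ and $\delta_\Gamma<c_{n+1-p,n-q}$, then
\[
H^{p,q}_{\KR}(M_\Gamma)=H^{n+1-p,n-q}_{\KR}(M_\Gamma)=0.
\]
\end{theorem}

For $p+q\le n-1$ the condition $\delta_\Gamma<c_{n+1-p,n-q}$ is automatic, because $c_{n+1-p,n-q}\ge 2n-p-q\ge n+1$.

We work on the quotient $X_\Gamma$ of the unit ball, whose boundary is $M_\Gamma$. If $\delta_\Gamma<2q$, the Poincar\'e series of a power of $1-|z|^2$ shows that $X_\Gamma$ is $q$-complete. If $\delta_\Gamma<p+q-1$, the Poincar\'e series of a $(p,q-1)$-form converges, so we can solve $\db$ on the ball and sum over $\Gamma$. The outside input consists of standard facts on the ball and classical theorems on strictly pseudoconvex manifolds.

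Several ingredients come from earlier work. For convex cocompact groups with $\delta_\Gamma<2$, Takeuchi~\cite[Section 7]{Tak23} already passes to $X_\Gamma$, which is Stein by a theorem of Dey and Kapovich~\cite{DK20}; see also \cite{Sar24}. Proposition~\ref{prop:A} uses the series of \cite{DK20} with a different exponent. Its trace estimate is the analog of one given by Connell, McReynolds and Wang~\cite{CMW23} for the Patterson-Sullivan potential. Proposition~\ref{prop:compact} adapts a harmonic measure argument from real hyperbolic geometry~\cite{BJ97,CQY04}; compare also \cite{Ize02}. The induction in Proposition~\ref{prop:B} is modeled on Weil's proof of the de Rham theorem~\cite{Wei52}. We have not found that proposition in the literature.

The paper proceeds in the following order. Sections~\ref{sec:KR} and~\ref{sec:hyp} state the classical facts that we use. Section~\ref{sec:series} introduces the Poincar\'e series and shows that $X_\Gamma\cup M_\Gamma$ is compact. The theorems are proved in Section~\ref{sec:proof}, and their ranges are compared in Section~\ref{sec:remarks}.

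\medskip
\noindent\emph{Notation.}
We write $B$ for the open unit ball in $\mathbb{C}^{n+1}$, where $n\ge1$, and $S$ for its boundary. We set $z\cdot\overline w:=\sum_i z^i\overline{w^i}$ and $\rho(z):=1-|z|^2$.

\section{Kohn-Rossi cohomology and Dolbeault cohomology}\label{sec:KR}

Let $X$ be a relatively compact domain in a complex manifold of dimension $n+1$, with smooth strictly pseudoconvex boundary $M$ and defining function $r$. Let $A^{p,q}(\ovX)$ be the space of $(p,q)$-forms that are smooth up to $M$, and let $H^{p,q}(\ovX)$ be its $\db$-cohomology. The operator $\db$ induces an operator $\db_b$ on the spaces
\[
C^{p,q}(M):=A^{p,q}(\ovX)\big/\{\alpha\mid \db r\wedge\alpha=0\text{ at every point of }M\},
\]
and the resulting cohomology is the \emph{Kohn-Rossi cohomology} $H^{p,q}_{\KR}(M)$. Pulling forms back to $M$ identifies this complex with Tanaka's intrinsic one~\cite{Tan75}, which is the one used in \cite{Tak23}.

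The first fact that we need is the Kohn-Rossi extension theorem.

\begin{proposition}[\cite{KR65}, {\cite[Section 5.3]{FK72}}]\label{prop:KR}
Let $1\le q\le n-1$. If $H^{n+1-p,n-q}(\ovX)=0$, then every $\db_b$-closed element of $C^{p,q}(M)$ is represented by a $\db$-closed form in $A^{p,q}(\ovX)$. Hence, if also $H^{p,q}(\ovX)=0$, then $H^{p,q}_{\KR}(M)=0$.
\end{proposition}

The references express the obstruction through the harmonic space of the $\db$-Neumann problem in bidegree $(n+1-p,n-q)$. This space is isomorphic to $H^{n+1-p,n-q}(\ovX)$ since $n-q\ge1$.

For $q\ge1$, we call $X$ \emph{$q$-complete} if it has a smooth exhaustion function whose Levi form has at most $q-1$ non-positive eigenvalues at each point. The second fact is the Andreotti-Grauert vanishing theorem~\cite{AG62}, combined with the isomorphism between $H^{p,j}(\ovX)$ and the Dolbeault cohomology of $X$ for $j\ge1$~\cite[Theorem 4.3.1]{FK72}.

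\begin{proposition}\label{prop:AG}
If $X$ is $q$-complete, then $H^{p,j}(\ovX)=0$ for all $p$ and all $j\ge q$. In particular, $H^{p,j}(\ovB)=0$ for $j\ge1$.
\end{proposition}

\section{Complex hyperbolic geometry}\label{sec:hyp}

\subsection{Automorphisms of the ball}

For $g\in PU(n+1,1)=\operatorname{Aut}(B)$, put $a_g:=g^{-1}(0)$ and $\eps_g:=\rho(a_g)^{1/2}$. The explicit form of the automorphisms of $B$~\cite[Section 2.2]{Rud80} gives
\begin{equation}\label{eq:aut}
g(z)=g(0)+\frac{L_gz}{1-z\cdot\overline{a_g}},
\qquad
\rho(gz)=\frac{\eps_g^2\,\rho(z)}{|1-z\cdot\overline{a_g}|^2}.
\end{equation}
Here $L_g$ is linear and $\|L_g\|\le\eps_g$. Indeed, up to a unitary factor, $L_g$ is multiplication by $\eps_g^2$ on $\mathbb{C}a_g$ and by $\eps_g$ on its orthogonal complement.

Let $\mu$ be the rotation-invariant probability measure on $S$. The Poisson kernel $P(z,\xi):=\rho(z)^{n+1}|1-z\cdot\overline\xi|^{-2n-2}$ satisfies
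\begin{equation}\label{eq:poisson}
\int_SP(z,\xi)\,d\mu(\xi)=1,
\qquad
\int_{g^{-1}F}P(z,\xi)\,d\mu(\xi)=\int_FP(gz,\xi)\,d\mu(\xi)
\end{equation}
for $z\in B$ and Borel sets $F\subset S$~\cite[Section 3.3]{Rud80}.

\subsection{Discrete subgroups}

From now on $\Gamma$ is a torsion-free discrete subgroup of $PU(n+1,1)$. Its \emph{limit set} $\Lambda_\Gamma\subset S$ consists of the accumulation points of the orbit $\Gamma0$, and we assume that $\Omega_\Gamma:=S\setminus\Lambda_\Gamma$ is non-empty. The action of $\Gamma$ is free and properly discontinuous on an invariant neighborhood of $D_\Gamma:=B\cup\Omega_\Gamma$ in $\mathbb{CP}^{n+1}$; see \cite[Theorem 7.5.3]{CNS13} and \cite[Section 2]{DK20}. Thus $X_\Gamma:=B/\Gamma$ is a domain in a complex manifold, with closure $\ovX_\Gamma=D_\Gamma/\Gamma$ and strictly pseudoconvex boundary $M_\Gamma$. Section~\ref{sec:KR} applies to it as soon as $\ovX_\Gamma$ is compact.

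As in \cite{Tak23}, the hyperbolic distance $d$ is normalized by $\cosh^2d(0,z)=1/\rho(z)$. The \emph{critical exponent} $\delta_\Gamma$ is the infimum of those $s>0$ for which $\sum_{g\in\Gamma}e^{-s\,d(0,g0)}$ converges. Since $\eps_g\le2e^{-d(0,g0)}$, we have
\begin{equation}\label{eq:delta}
\sum_{g\in\Gamma}\eps_g^s<\infty\qquad(s>\delta_\Gamma).
\end{equation}

\section{Poincar\'e series}\label{sec:series}

For a smooth $k$-form $u$ on $\ovB$ and a number $\sigma>0$, consider
\[
\Theta u:=\sum_{g\in\Gamma}g^*u,
\qquad
\Phi_\sigma:=\sum_{g\in\Gamma}(\rho\circ g)^\sigma.
\]

\begin{lemma}\label{lem:conv}
If $k>\delta_\Gamma$, then $\Theta u$ converges absolutely, with all derivatives, uniformly on compact subsets of $D_\Gamma$. If $2\sigma>\delta_\Gamma$, then the same holds for the series $\rho^{-\sigma}\Phi_\sigma$.
\end{lemma}

\begin{proof}
Let $K\subset D_\Gamma$ be compact. On $\ovB\times\ovB$, the function $1-z\cdot\overline w$ vanishes only when $z=w\in S$. Hence it is bounded away from zero on the compact set $K\times(\Gamma0\cup\Lambda_\Gamma)$. By \eqref{eq:aut}, each derivative of $g\in\Gamma$ of positive order is then $O(\eps_g)$ on $K$. Therefore $\|g^*u\|_{C^m(K)}=O(\eps_g^k)$ for each $m$. Likewise, $\rho^{-\sigma}(\rho\circ g)^\sigma=\eps_g^{2\sigma}|1-z\cdot\overline{a_g}|^{-2\sigma}$ is $O(\eps_g^{2\sigma})$ in $C^m(K)$. Now apply \eqref{eq:delta}.
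\end{proof}

In these ranges both series are $\Gamma$-invariant. Moreover, $\Theta$ commutes with $d$ and $\db$, and $\Theta(h^*u)=\Theta u$ for $h\in\Gamma$.

The theorems assume only that $M_\Gamma$ is compact, so we first have to rule out other ends of $X_\Gamma$.

\begin{proposition}\label{prop:compact}
If $M_\Gamma$ is compact and $\delta_\Gamma<n+1$, then $\ovX_\Gamma$ is compact.
\end{proposition}

\begin{proof}
Let $\eta$ be a smooth $2n$-form on $\ovB$. Since $2n>\delta_\Gamma$, Lemma~\ref{lem:conv} and Stokes' theorem on $M_\Gamma$ give
\[
\int_{\Omega_\Gamma}d\eta=\int_{M_\Gamma}\Theta(d\eta)=\int_{M_\Gamma}d(\Theta\eta)=0.
\]
So the indicator function of $\Omega_\Gamma$ has zero distributional derivative on $S$, and is constant almost everywhere. As $\Omega_\Gamma$ is open and non-empty, $\mu(\Omega_\Gamma)=1$.

Choose a compact set $F\subset\Omega_\Gamma$ with $\Gamma F=\Omega_\Gamma$, and a compact neighborhood $U$ of $F$ in $D_\Gamma$. There is a constant $C$ such that $P(z,\xi)\le C\rho(z)^{n+1}$ for $z\in B\setminus U$ and $\xi\in F$. Consider an orbit in $B$ that misses $U$, and let $x$ be a point of it at which $\rho$ is largest. For $g\in\Gamma$ we have $\rho(gx)\le\rho(x)$. We also have $\rho(gx)\le4\eps_g^2/\rho(x)$, by \eqref{eq:aut} and $|1-x\cdot\overline{a_g}|\ge\rho(x)/2$. Fix $s$ with $\delta_\Gamma<s<n+1$. Then \eqref{eq:poisson} yields
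\[
1\le\sum_{g\in\Gamma}\int_FP(gx,\xi)\,d\mu(\xi)
\le C\rho(x)^{n+1-s/2}\sum_{g\in\Gamma}\rho(gx)^{s/2}
\le 2^sC\rho(x)^{n+1-s}\sum_{g\in\Gamma}\eps_g^s.
\]
Hence $\rho(x)\ge c$ for a constant $c>0$ independent of the orbit. Every orbit in $D_\Gamma$ thus meets the compact set $U\cup\{\rho\ge c\}$.
\end{proof}

\section{Proof of main theorems}\label{sec:proof}

We show that each of the inequalities $\delta_\Gamma<2q$ and $\delta_\Gamma<p+q-1$ forces $H^{p,q}(\ovX_\Gamma)$ to vanish.

\begin{proposition}\label{prop:A}
If $\ovX_\Gamma$ is compact and $\delta_\Gamma<2q$, then $X_\Gamma$ is $q$-complete. In particular, $H^{p,q}(\ovX_\Gamma)=0$ for all $p$.
\end{proposition}

\begin{proof}
Choose $\sigma$ with $\delta_\Gamma/2<\sigma<q$, and write $\Phi=\Phi_\sigma$. By Lemma~\ref{lem:conv}, $\Phi$ is smooth and positive on $X_\Gamma$ and tends to zero at $M_\Gamma$. Hence $1/\Phi$ is an exhaustion function.

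Let $x\in B$, and take $\gamma\in PU(n+1,1)$ with $\gamma(0)=x$. By \eqref{eq:aut},
\[
\Phi(\gamma z)=\sum_{h\in\Gamma\gamma}\eps_h^{2\sigma}\,(1-|z|^2)^\sigma\,|1-z\cdot\overline{a_h}|^{-2\sigma}.
\]
The Levi form of this function at $z=0$ is
\[
v\longmapsto\sigma\sum_{h\in\Gamma\gamma}\eps_h^{2\sigma}\bigl(\sigma|v\cdot\overline{a_h}|^2-|v|^2\bigr).
\]
Since $|a_h|<1$, its trace on any $q$-dimensional complex subspace is at most $\sigma(\sigma-q)\Phi(x)<0$. So the Levi form of $\Phi$ at $x$ has at most $q-1$ non-negative eigenvalues. As $\sqrt{-1}\,\partial\db(1/\Phi)\ge-\Phi^{-2}\sqrt{-1}\,\partial\db\Phi$, that of $1/\Phi$ has at most $q-1$ non-positive eigenvalues. The last assertion follows from Proposition~\ref{prop:AG}.
\end{proof}

\begin{proposition}\label{prop:B}
If $\ovX_\Gamma$ is compact, $q\ge1$ and $\delta_\Gamma<p+q-1$, then $H^{p,q}(\ovX_\Gamma)=0$.
\end{proposition}

\begin{proof}
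Regard a $\db$-closed form $\alpha\in A^{p,q}(\ovX_\Gamma)$ as an invariant form on $D_\Gamma$. Take $\chi\in C_c^\infty(D_\Gamma)$ such that the functions $\chi_g:=g^*\chi$, $g\in\Gamma$, sum to $1$ on $D_\Gamma$. Extended by zero, $\chi\alpha$ is smooth on $\ovB$, and $\Theta(\chi\alpha)=\alpha$. We will make $\chi\alpha$ exact on $\ovB$ by adding terms that $\Theta$ annihilates.

Let $E_k^j$ be the space of maps $f\colon\Gamma^{k+1}\to A^{p,j}(\ovB)$ that satisfy
\[
f(g_0h,\dots,g_kh)=h^*f(g_0,\dots,g_k)\qquad(h\in\Gamma)
\]
and for which only finitely many of the values $f(e,g_1,\dots,g_k)$ are non-zero. These values can be prescribed freely and determine $f$. Hence, by Proposition~\ref{prop:AG} for the ball, every $\db$-closed element of $E_k^j$ with $j\ge1$ lies in $\db E_k^{j-1}$. The usual boundary operator $b\colon E_{k+1}^j\to E_k^j$ is given by the finite sum
\[
(bf)(g_0,\dots,g_k):=\sum_{i=0}^{k+1}(-1)^i\sum_{h\in\Gamma}f(g_0,\dots,g_{i-1},h,g_i,\dots,g_k).
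\]
It satisfies $b^2=0$ and commutes with $\db$. Since the action on $D_\Gamma$ is properly discontinuous,
\[
\alpha_k(g_0,\dots,g_k):=\chi_{g_0}\,\db\chi_{g_1}\wedge\dots\wedge\db\chi_{g_k}\wedge\alpha
\]
defines an element of $E_k^{q+k}$. From $\sum_h\chi_h=1$ and $\sum_h\db\chi_h=0$ we get $b\alpha_{k+1}=\db\alpha_k$.

We now find $u_k\in E_k^{q+k-1}$ with
\begin{equation}\label{eq:descent}
\db u_k=\alpha_k-bu_{k+1}
\end{equation}
by descending induction on $k\ge0$. For $q+k>n+1$ we take $u_k=0$. If \eqref{eq:descent} holds for $k+1$, then
\[
\db(\alpha_k-bu_{k+1})=b\alpha_{k+1}-b(\alpha_{k+1}-bu_{k+2})=0,
\]
so $u_k$ exists because $q+k\ge1$.

Put $u:=u_0(e)\in A^{p,q-1}(\ovB)$. For $k=0$, equation \eqref{eq:descent} gives
\[
\db u=\chi\alpha+\sum_{h\in\Gamma}\bigl(u_1(e,h)-u_1(h,e)\bigr).
\]
The sum is finite, and $\Theta$ annihilates it because $u_1(h,e)=h^*u_1(e,h^{-1})$. Since $p+q-1>\delta_\Gamma$, the series $\Theta u$ defines an element of $A^{p,q-1}(\ovX_\Gamma)$, and $\db(\Theta u)=\Theta(\chi\alpha)=\alpha$.
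\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:compact}, $\ovX_\Gamma$ is compact. Propositions~\ref{prop:A} and~\ref{prop:B} give $H^{p,q}(\ovX_\Gamma)=H^{n+1-p,n-q}(\ovX_\Gamma)=0$. Now apply Proposition~\ref{prop:KR} in both bidegrees.
\end{proof}

By the remark after Theorem~\ref{thm:main}, the other two theorems follow once we check that $\delta_\Gamma<n+1$ and $\delta_\Gamma<c_{p,q}$.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
We have $\delta_\Gamma<n$ and $\delta_\Gamma/2\le(n+2)\delta_\Gamma/(2n+2-\delta_\Gamma)<q$. Hence $q\ge1$ and $\delta_\Gamma<2q=c_{0,q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
If $2q\ge n+2$, then $n/(n-q+1)\ge2$, so the second expression for $m_{p,q}$ is at most the first. Put $t:=n+2-p-q>0$. In both cases,
\[
m_{p,q}\le\frac{2q\,(n+1)}{2q+t}=\frac{2q}{2q+t}\,(p+q-1)+\frac{t}{2q+t}\,(2q).
\]
The middle expression is less than $n+1$, and the last is at most $c_{p,q}$.
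\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The gain over Theorem~\ref{thm:2} can be large. For $n\ge4$ and $(p,q)=(n-2,1)$, that theorem requires $\delta_\Gamma<6/5$, whereas Theorem~\ref{thm:main} requires only $\delta_\Gamma<n-2$. Theorem~\ref{thm:main} also covers the middle degrees $p+q=n$ and $p+q=n+1$, which the Weitzenb\"ock argument does not reach. Since $c_{p,q}\ge2$ for $q\ge1$, it contains the vanishing result for $\delta_\Gamma<2$ in \cite[Section 7]{Tak23}.

The hypothesis $\delta_\Gamma<n+1$ of Theorem~\ref{thm:main} is used only to prove that $\ovX_\Gamma$ is compact, so it can be dropped for convex cocompact groups. The bound $c_{0,1}=2$ cannot be raised, because \cite[Section 6]{Tak23} exhibits groups with $\delta_\Gamma=2$ and $H^{0,1}_{\KR}(M_\Gamma)\ne0$. We do not know whether $c_{p,q}$ is optimal in every bidegree.

\begin{thebibliography}{CMW23}

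\bibitem[AG62]{AG62}
A. Andreotti and H. Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France \textbf{90} (1962), 193--259.

\bibitem[BJ97]{BJ97}
C. J. Bishop and P. W. Jones, \emph{Hausdorff dimension and Kleinian groups}, Acta Math. \textbf{179} (1997), 1--39.

\bibitem[Cas21]{Cas21}
J. S. Case, \emph{The bigraded Rumin complex via differential forms}, arXiv:2108.13911.

\bibitem[CMW23]{CMW23}
C. Connell, D. B. McReynolds, and S. Wang, \emph{The natural flow and the critical exponent}, arXiv:2302.12665.

\bibitem[CNS13]{CNS13}
A. Cano, J. P. Navarrete, and J. Seade, \emph{Complex Kleinian groups}, Progr. Math., vol. 303, Birkh\"auser, 2013.

\bibitem[CQY04]{CQY04}
S.-Y. A. Chang, J. Qing, and P. C. Yang, \emph{On finiteness of Kleinian groups in general dimension}, J. Reine Angew. Math. \textbf{571} (2004), 1--17.

\bibitem[DK20]{DK20}
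S. Dey and M. Kapovich, \emph{A note on complex-hyperbolic Kleinian groups}, Arnold Math. J. \textbf{6} (2020), 397--406.

\bibitem[FK72]{FK72}
G. B. Folland and J. J. Kohn, \emph{The Neumann problem for the Cauchy-Riemann complex}, Ann. of Math. Stud., vol. 75, Princeton Univ. Press, 1972.

\bibitem[Ize02]{Ize02}
H. Izeki, \emph{Convex-cocompactness of Kleinian groups and conformally flat manifolds with positive scalar curvature}, Proc. Amer. Math. Soc. \textbf{130} (2002), 3731--3740.

\bibitem[Kap09]{Kap09}
M. Kapovich, \emph{Homological dimension and critical exponent of Kleinian groups}, Geom. Funct. Anal. \textbf{18} (2009), 2017--2054.

\bibitem[KR65]{KR65}
J. J. Kohn and H. Rossi, \emph{On the extension of holomorphic functions from the boundary of a complex manifold}, Ann. of Math. (2) \textbf{81} (1965), 451--472.

\bibitem[Nay97]{Nay97}
S. Nayatani, \emph{Patterson-Sullivan measure and conformally flat metrics}, Math. Z. \textbf{225} (1997), 115--131.

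\bibitem[Nay99]{Nay99}
S. Nayatani, \emph{Discrete groups of complex hyperbolic isometries and pseudo-Hermitian structures}, Analysis and geometry in several complex variables (Katata, 1997), Birkh\"auser, 1999, pp. 209--237.

\bibitem[Rud80]{Rud80}
W. Rudin, \emph{Function theory in the unit ball of $\mathbb{C}^n$}, Springer, 1980.

\bibitem[Sar24]{Sar24}
W. Sarem, \emph{Holomorphic functions on geometrically finite quotients of the ball}, arXiv:2411.16620.

\bibitem[Tak23]{Tak23}
Y. Takeuchi, \emph{Kohn-Rossi cohomology of spherical CR manifolds}, arXiv:2309.02696.

\bibitem[Tan75]{Tan75}
N. Tanaka, \emph{A differential geometric study on strongly pseudo-convex manifolds}, Kinokuniya, Tokyo, 1975.

\bibitem[Wan03]{Wan03}
W. Wang, \emph{Canonical contact forms on spherical CR manifolds}, J. Eur. Math. Soc. \textbf{5} (2003), 245--273.

\bibitem[Wei52]{Wei52}
A. Weil, \emph{Sur les th\'eor\`emes de de Rham}, Comment. Math. Helv. \textbf{26} (1952), 119--145.

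\bibitem[Yue99]{Yue99}
C. Yue, \emph{Webster curvature and Hausdorff dimension of complex hyperbolic Kleinian groups}, Dynamical systems, World Scientific, 1999, pp. 319--328.

\end{thebibliography}

\end{document}
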